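\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
\newcommand{\qdet}{\operatorname{qdet}}
\newcommand{\sdet}{\operatorname{sdet}}
\newenvironment{pf}{\noindent\textbf{Proof:} }{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\Large\textsf{Reflection Algebra Symmetry of $N$-particle Hamiltonians\\
from Commuting Signed Permutations}}

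\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Caudrelier and Cramp\'e that the
double-row transfer matrix built on Dunkl operators realizes the reflection
algebra on physical states. In a suitable action of the group of signed
permutations, this matrix represents the sign change of one variable. The
reflection equation and the stability of the physical states both follow
because signed permutations of disjoint sets of variables commute. The
symmetry and integrability of the $B_N$-type Sutherland model with spin are
then obtained without any formula for the Sklyanin determinant.
\end{abstract}

\noindent MSC number: 81R12, 81R50, 20C08

\section*{Introduction}

The Yangian symmetry of the Sutherland model with spin is obtained by using
Dunkl operators as the inhomogeneities of a spin chain \cite{BGHP}, which is
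an instance of Drinfeld's functor \cite{Dri}. A double-row version appeared
in \cite{BPS} for open long-range chains. Caudrelier and Cramp\'e \cite{CC}
treated the particle models of type $B_N$. Their main result
\cite[Theorem 2.2]{CC} is that the double-row matrix $\cS(u)$, multiplied by
the projector $\Lambda$ on physical states, realizes the reflection algebra.
The symmetry and integrability of their Hamiltonian follow
\cite[Theorem 3.2]{CC}. The construction was later developed into a Drinfeld
functor of type $BC$ by Chen, Guay and Ma \cite{CGM}, and extended to
superalgebras by Lu \cite{Lu}.

The proof in \cite{CC} has three separate parts. The reflection equation for
$\cS(u)$ comes from the Yangian through Sklyanin's dressing theorem
\cite{Skl}. The stability of the physical states is left to a direct
computation, in the bulk and at the boundary, in which products of Lax
matrices are pushed through the Hecke relations. The conserved quantities are
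extracted from a formula for the Sklyanin determinant \cite{MR}.

Here one observation does this work. The bulk and boundary matrices define an
action of the signed permutations, in which $\cS(u)$ represents the sign
change $u\mapsto-u$. This element commutes with the sign change of a second
spectral parameter, and that is the reflection equation. It also commutes
with the signed permutations of the $N$ quantum sites. That says that the
spin operators move through $\cS(u)$ by the same rule as the position
operators, so the states on which the two agree are preserved. The conserved
quantities are a trivial case of the same statement. The transfer matrix is
never multiplied out. The only identities checked by expansion are the two
numerical ones, (\ref{YBE}) and (\ref{KRE}), which the original proof also
takes as input.

The tools are classical. The group action is due to Yang \cite{Yang} and
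Cherednik \cite{Ch84}, and we use the Hecke relations in Lusztig's
divided-difference form \cite{Lus}. Viewing $R$-matrices as intertwiners is
the basis of the Schur--Weyl dualities of \cite{KKK}. Their boundary version
\cite{AP} is the work closest in spirit to ours; it treats quantum affine
algebras by means of completions and quiver Hecke algebras. In type $A$,
physical states are described by $R$-matrix exchange relations in \cite{LPS},
and a Weyl group action commuting with a monodromy matrix is used in
\cite{GKM}. What we contribute is the direct route to the theorems of
\cite{CC}, contained in lemmas \ref{transfer} and \ref{key}.

Section \ref{group} fixes the notation and constructs the group action.
Section \ref{real} proves the main theorem and its Yangian analogue.
Sections \ref{ham} and \ref{hamY} apply them to the Hamiltonians. The known
facts on Dunkl operators needed there are reproved, so that no statement of
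\cite{CC} is assumed.

\section{$Y(n)$, $\cB(n)$ and signed permutations}\label{group}

\subsection{Yangian and reflection algebra}

Fix $\lambda,b'\in\CC$ and $Q\in\End(\CC^n)$ with $Q^2=1$. Subscripts label
copies of $\CC^n$ in a tensor product, and $P_{ij}$ exchanges two copies. Put
\begin{equation}
R_{ij}(u)=1-\frac{\lambda P_{ij}}{u},\qquad
L_{ij}(u)=\frac{u-\lambda P_{ij}}{u-\lambda},\qquad
B(u)=1+\frac{b'Q}{u}.
\end{equation}
Thus $L$ is a scalar multiple of $R$, and $L_{ij}(u)L_{ij}(-u)=1$.

Let $X(u)$ be an $n\times n$ matrix of series in $u^{-1}$ over an associative
algebra. It is a realization of the Yangian $Y(n)$ if
\begin{equation}\label{RTT}
R_{00'}(u-v)\,X_0(u)\,X_{0'}(v)=X_{0'}(v)\,X_0(u)\,R_{00'}(u-v),
\end{equation}
and a realization of the reflection algebra $\cB(n)$ if
\begin{multline}\label{RE}
R_{00'}(u-v)\,X_0(u)\,Q_0R_{00'}(u+v)Q_0\,X_{0'}(v)\\
=X_{0'}(v)\,Q_0R_{00'}(u+v)Q_0\,X_0(u)\,R_{00'}(u-v).
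\end{multline}
These relations are read after clearing the denominators $u\pm v$.

The quantum determinant $\qdet X(u)$ and the Sklyanin determinant
$\sdet X(u)$ \cite{MR} are defined by applying the antisymmetrizer of
$(\CC^n)^{\otimes n}$ to the product
$X_1(u)X_2(u-\lambda)\cdots X_n(u-n\lambda+\lambda)$, with numerical
$R$-matrices inserted between the factors in the second case. We only use
that their coefficients are fixed noncommutative polynomials, without
constant term, in the coefficients of the entries of $X(u)$.

\subsection{An action of the signed permutations}

Let $N\ge2$ and consider the sites $j=-1,0,1,\dots,N$, each with a copy of
$\CC^n$ and a variable $x_j$. The first two sites are auxiliary: we write
$0'$ for $-1$, and $x_{0'}=v$, $x_0=u$. For $j<N$ let $s_j$ exchange $x_j$
and $x_{j+1}$, and let $s_N$ change the sign of $x_N$. The group $W$ of signed
permutations of the variables is generated by the $s_j$, subject only to the
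Coxeter relations \cite[\S1.9]{Hum}
\[
s_j^2=1,\quad s_js_k=s_ks_j\ \ (|j-k|\ge2),\quad
(s_{j-1}s_j)^3=1\ \ (j<N),\quad (s_{N-1}s_N)^4=1 .
\]
On rational functions of the $x_j$ with values in $(\CC^n)^{\otimes(N+2)}$,
define the operators
\begin{equation}\label{defr}
r_j=\frac{(x_j-x_{j+1})P_{j,j+1}-\lambda}{x_j-x_{j+1}-\lambda}\;s_j
\quad(j<N),\qquad
r_N=\frac{x_NQ_N+b'}{x_N+b'}\;s_N .
\end{equation}

\begin{lemma}[\cite{Yang,Ch84}]\label{action}
The map $s_j\mapsto r_j$ extends to a representation $\rho$ of $W$.
\end{lemma}
\begin{pf}
We have $r_j^2=1$ because $P^2=Q^2=1$. Distant generators involve different
sites, so they commute. In the two braid relations, move the $s_j$ to the
right and cancel the denominators, which are the same on both sides. The
first relation becomes
\begin{equation}\label{YBE}
(yP-\lambda)\big((y+z)P'-\lambda\big)(zP-\lambda)
=(zP'-\lambda)\big((y+z)P-\lambda\big)(yP'-\lambda),
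\end{equation}
with $P=P_{j-1,j}$, $P'=P_{j,j+1}$, $y=x_{j-1}-x_j$ and $z=x_j-x_{j+1}$. The
left side is
\[
(y+z)\big[yz\,PP'P-\lambda(yPP'+zP'P)+\lambda^2(P+P')\big]
-\lambda yz-\lambda^3 .
\]
It is unchanged by $(y,P)\leftrightarrow(z,P')$, which proves (\ref{YBE}).
The second relation becomes
\begin{multline}\label{KRE}
\big((y-z)P-\lambda\big)(yQ+b')\big((y+z)P-\lambda\big)(zQ+b')\\
=\text{the same four factors in reverse order},
\end{multline}
with $P=P_{N-1,N}$, $Q=Q_N$, $y=x_{N-1}$ and $z=x_N$. Since $PQPQ=QPQP$, the
only words on the left that are affected by reversal are $PQ$ and $QP$. Both
have coefficient $-\lambda b'y(y+z)$.
\end{pf}

\section{Realizations of $Y(n)$ and $\cB(n)$}\label{real}

\subsection{Extended degenerate affine Hecke algebra}

Fix $\beta,b\in\CC$. Let $\cA$ be an algebra containing commuting elements
$d_1,\dots,d_N$, and elements $\cK_1,\dots,\cK_N$ that satisfy the Coxeter
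relations of $s_1,\dots,s_N$. Write $\cP_{ij}$ and $\cQ_i$ for the resulting
images of the transpositions and sign changes, so that $\cK_j=\cP_{j,j+1}$
for $j<N$ and $\cK_N=\cQ_N$. We assume
\begin{equation}\label{hecke}
\begin{gathered}
\cK_jd_j=d_{j+1}\cK_j+\beta,\qquad
\cK_jd_{j+1}=d_j\cK_j-\beta\qquad(j<N),\\
\cK_Nd_N=-d_N\cK_N+b,
\end{gathered}
\end{equation}
and that $\cK_j$ commutes with the other $d_i$. The extended degenerate
affine Hecke algebra $\cA(N)$ of \cite{CC} is such an algebra.

We work in $\End(\CC^n)^{\otimes N}\otimes\cA$. For a polynomial $F$ in
$x_1,\dots,x_N$ with matrix coefficients, $[F]$ denotes its value at
$x_i=-d_i$. The map $F\mapsto[F]$ is an algebra homomorphism. Put
\[
(\alpha_j,k_j)=(x_j-x_{j+1},\ \beta)\quad(j<N),\qquad
(\alpha_N,k_N)=(2x_N,\ b),
\]
and let $F^{s_j}$ be $F$ with its variables transformed by $s_j$. Then
\begin{equation}\label{position}
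\cK_j\,[F]-[F^{s_j}]\,\cK_j=-k_j\left[\frac{F-F^{s_j}}{\alpha_j}\right].
\end{equation}
Indeed, this is trivial for constant $F$, it is (\ref{hecke}) for $F=x_i$,
and both sides obey the rule
$\delta(FG)=\delta(F)[G]+[F^{s_j}]\delta(G)$.

\subsection{Transfer matrix}

Define
\begin{equation}
\begin{aligned}
T_0(u)&=L_{01}(u-x_1)\cdots L_{0N}(u-x_N),\\
S_0(u)&=T_0(u)\,B_0(u)\,Q_0\,T_0(-u)^{-1}\,Q_0 .
\end{aligned}
\end{equation}
Their expansions in $u^{-1}$ have coefficients polynomial in $x_1,\dots,x_N$.
The transfer matrices of \cite{CC} are $\cT(u)=[T(u)]$ and $\cS(u)=[S(u)]$.

\begin{lemma}\label{transfer}
The matrix $S_0(u)$ commutes with $r_1,\dots,r_N$ and satisfies (\ref{RE}).
\end{lemma}
\begin{pf}
For $j<N$ let $\Pi_j=P_{j,j+1}s_j$. Conjugation by $\Pi_j$ exchanges the
labels $j$ and $j+1$ of both spaces and variables, and
$r_j=L_{j,j+1}(x_j-x_{j+1})\Pi_j$. Moving the $\Pi_j$ to the right gives
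\begin{equation}\label{cycle}
r_0r_1\cdots r_{N-1}=T_0(u)\,\Pi,\qquad \Pi=\Pi_0\Pi_1\cdots\Pi_{N-1}.
\end{equation}
Conjugation by $\Pi$ replaces the labels $0,\dots,N-1,N$ by $1,\dots,N,0$.

Let $\eps_0,\eps_{0'}\in W$ be the sign changes of $u$ and $v$. Since
$\eps_0$ is the conjugate of $s_N$ by $s_0\cdots s_{N-1}$,
\begin{equation}\label{flip}
\rho(\eps_0)=T_0(u)\,\frac{uQ_0+b'}{u+b'}\,\eps_0\,T_0(u)^{-1}
=M_0(u)\,\eps_0,\qquad M_0(u)=\frac{u}{u+b'}\,S_0(u)Q_0 .
\end{equation}
As $\eps_0$ commutes with $s_1,\dots,s_N$, the operator $\rho(\eps_0)$
commutes with $r_1,\dots,r_N$. So do $u$, $Q_0$ and $\eps_0$, which involve
only the site $0$. This proves the first claim.

Write $L=L_{00'}$. Conjugating (\ref{flip}) by $r_{0'}=L(v-u)\Pi_{0'}$ gives
\[
\rho(\eps_{0'})=L(v-u)\,M_{0'}(v)\,L(u+v)\,\eps_{0'} .
\]
The relation $\eps_0\eps_{0'}=\eps_{0'}\eps_0$ therefore reads
\[
M_0(u)\,L(u+v)\,M_{0'}(v)\,L(v-u)=L(v-u)\,M_{0'}(v)\,L(u+v)\,M_0(u).
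\]
Multiply by $L(u-v)$ on the left and by $L(u-v)Q_0Q_{0'}$ on the right. Since
$Q_0Q_{0'}$ commutes with $L$, the result is (\ref{RE}) up to a scalar
factor.
\end{pf}

\subsection{Projectors}

Fix signs $\tau',\tau''=\pm1$. The spin counterparts of the $\cK_j$ are
\[
K_j=\tau'P_{j,j+1}\quad(j<N),\qquad K_N=\tau''Q_N .
\]
The involutions $K_j\cK_j$ satisfy the Coxeter relations. Let $\Lambda$ be the
average over the finite group that they generate, and $\Lambda^{(1)}$ the
average over the subgroup generated by those with $j<N$. The usual coset
decompositions give
\[
\Lambda^{(1)}=\frac1{N!}\prod_{j=2}^N\Big(1+\tau'\sum_{i<j}P_{ij}\cP_{ij}\Big),
\qquad
\Lambda=\Lambda^{(1)}\prod_{j=1}^N\frac{1+\tau''Q_j\cQ_j}{2},
\]
so these are the projectors of \cite{CC}. For any element $Z$, we have
$\Lambda Z=Z$ if and only if $(\cK_j-K_j)Z=0$ for all $j$. The same holds for
$\Lambda^{(1)}$ with $j<N$.

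\begin{lemma}\label{key}
Let $\beta=\tau'\lambda$ and $b=-2\tau''b'$. If a matrix polynomial
$F(x_1,\dots,x_N)$ commutes with $r_1,\dots,r_N$, then
$\Lambda[F]\Lambda=[F]\Lambda$.
\end{lemma}
\begin{pf}
The conditions on $\beta$ and $b$ make $r_j$ a nonzero scalar function times
$(\alpha_jK_j-k_j)s_j$. The hypothesis is thus
$(\alpha_jK_j-k_j)F^{s_j}=F(\alpha_jK_j-k_j)$. Apply $s_j$, which changes the
sign of $\alpha_j$, and divide by $\alpha_j$:
\begin{equation}\label{spin}
K_jF-F^{s_j}K_j=-k_j\,\frac{F-F^{s_j}}{\alpha_j}.
\end{equation}
This is (\ref{position}) with $K_j$ in place of $\cK_j$. Evaluating and
subtracting gives
\[
(\cK_j-K_j)\,[F]\,\Lambda=[F^{s_j}]\,(\cK_j-K_j)\,\Lambda=0
\]
for every $j$, as required.
\end{pf}

We can now prove the main theorem, which is \cite[Theorem 2.2]{CC}.

\begin{theorem}\label{main}
Let $\beta=\tau'\lambda$ and $b=-2\tau''b'$. Then
$\Lambda\cS(u)\Lambda=\cS(u)\Lambda$, the matrix $\cS(u)\Lambda$ is a
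realization of $\cB(n)$, and
\begin{equation}\label{sdet}
\sdet\big(\cS(u)\Lambda\big)=\big(\sdet\cS(u)\big)\Lambda .
\end{equation}
\end{theorem}
\begin{pf}
By lemma \ref{transfer}, $\cS(u)$ satisfies (\ref{RE}), and every coefficient
of every entry of $S(u)$ commutes with $r_1,\dots,r_N$. Lemma \ref{key} gives
the first claim. The elements $Z$ with $\Lambda Z\Lambda=Z\Lambda$ form an
algebra, on which $Z\mapsto Z\Lambda$ is multiplicative. This map therefore
carries (\ref{RE}) and the determinant of $\cS(u)$ to those of
$\cS(u)\Lambda$.
\end{pf}

The Yangian statement \cite[Theorem 2.3]{CC} comes from the cycle
(\ref{cycle}). It does not involve $\cK_N$.

\begin{theorem}\label{mainY}
Let $\beta=\tau'\lambda$. Then
$\Lambda^{(1)}\cT(u)\Lambda^{(1)}=\cT(u)\Lambda^{(1)}$, the matrix
$\cT(u)\Lambda^{(1)}$ is a realization of $Y(n)$, and
$\qdet\big(\cT(u)\Lambda^{(1)}\big)=\big(\qdet\cT(u)\big)\Lambda^{(1)}$.
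\end{theorem}
\begin{pf}
For $1\le j<N$, both $r_0\cdots r_{N-1}$ and $\Pi$ conjugate $r_{j-1}$ into
$r_j$. Hence $T_0(u)$ commutes with $r_1,\dots,r_{N-1}$. The same fact with
one more site shows that $L_{00'}(v-u)T_{0'}(v)$ commutes with
$r_0\cdots r_{N-1}=T_0(u)\Pi$, that is,
\[
L_{00'}(v-u)\,T_{0'}(v)\,T_0(u)=T_0(u)\,T_{0'}(v)\,L_{00'}(v-u).
\]
This is equivalent to (\ref{RTT}). Now repeat the proofs of lemma \ref{key}
and theorem \ref{main}, with $j<N$ and with $\Lambda^{(1)}$ for $\Lambda$.
\end{pf}

\noindent\textit{Remark:} In \cite{CC}, $\cB(n)$ is regarded as a subalgebra
of $Y(n)$. Since $\cT(u)$ satisfies (\ref{RTT}), theorem \ref{main} gives a
homomorphism from that subalgebra as well.

\section{Hamiltonians with $\cB(n)$ symmetry}\label{ham}

\subsection{Representation by Dunkl operators}

The Hamiltonian of \cite{CC} depends on a function $a$ and on an invertible
primitive $A$ of $1/a$. We use the coordinates $y_i=A(q_i)$, in which
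$\partial_i=\partial/\partial y_i=a(q_i)\,\partial/\partial q_i$ and $\cQ_i$
is the sign change of $y_i$. The operators $\cP_{ij}$ exchange coordinates.
Wave functions are smooth, take values in $(\CC^n)^{\otimes N}$, and are
defined on a nonempty open subset of $\RR^N$ that is stable under signed
permutations and avoids the poles below.

For $\gamma,c\in\CC$ with $\gamma\ne0$, put
\begin{equation}
\begin{aligned}
f(t)&=\frac{\beta}{1-e^{2\gamma t}}=\frac\beta2\,(1-\coth\gamma t),\\
g(t)&=\frac{b+c\,e^{2\gamma t}}{1-e^{4\gamma t}}
=\frac b2-\frac{b+c}4\coth\gamma t-\frac{b-c}4\tanh\gamma t .
\end{aligned}
\end{equation}
Let $\alpha$ run over the positive roots $e_i\pm e_j$ ($i<j$) and $e_i$, and
let $\sigma_\alpha$ be the corresponding reflection of the coordinates. Put
$f_\alpha=f$ for the long roots and $f_\alpha=g$ for the short ones. The Dunkl
operators are $d_i=d_{e_i}$, where
\begin{equation}\label{dunkl}
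d_\xi=\xi\cdot\partial+\sum_\alpha(\alpha\cdot\xi)\,X_\alpha,\qquad
X_\alpha=f_\alpha(\alpha\cdot y)\,\sigma_\alpha .
\end{equation}
They are those of \cite[Theorem 3.1]{CC} with $c$ replaced by $-c$; this is
the sign that matches the Hamiltonian printed there. The next lemma is
standard \cite{Dun,Ch91,Fin} and is proved only for completeness.

\begin{lemma}\label{rep}
The $d_i$ commute, satisfy the relations (\ref{hecke}) and commute with the
$\cK_j$ in the remaining cases. Moreover
\begin{equation}\label{laplace}
\sum_id_i^2=\sum_i\partial_i^2+\sum_\alpha|\alpha|^2
\Big(f_\alpha'(\alpha\cdot y)\,\sigma_\alpha
+f_\alpha(\alpha\cdot y)f_\alpha(-\alpha\cdot y)\Big).
\end{equation}
\end{lemma}
\begin{pf}
We have $f(t)+f(-t)=\beta$ and $g(t)+g(-t)=b$. If $\alpha$ is the simple root
of $\cK_j$, then $\cK_j$ permutes the other positive roots and
$\cK_jX_\alpha\cK_j=k_j\cK_j-X_\alpha$. Hence
$\cK_jd_\xi=d_{\sigma_\alpha\xi}\cK_j+k_j\,\alpha\cdot\xi$, which gives all
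the exchange relations.

The commutator of $\xi\cdot\partial$ with $X_\alpha$ is linear in $\xi$ and
vanishes for $\xi\perp\alpha$, so these commutators cancel in
$d_\xi d_\eta-d_\eta d_\xi$. The anticommutator of $\alpha\cdot\partial$ with
$X_\alpha$ is $|\alpha|^2f'_\alpha\sigma_\alpha$. Commutativity and
(\ref{laplace}) are thus reduced to
\begin{equation}\label{cancel}
\sum_{\alpha\ne\alpha'}\omega(\alpha,\alpha')\,X_\alpha X_{\alpha'}=0,
\end{equation}
where $\omega$ is, respectively, an antisymmetric bilinear form or the scalar
product.

Orthogonal roots contribute nothing, since their $X$'s commute. Any other
pair spans a plane of type $A_2$ or $B_2$. List the positive roots of that
plane as $\mu_1,\dots,\mu_m$, in the form $(\mu,\mu+\nu,\nu)$ or
$(e_i-e_j,e_i,e_i+e_j,e_j)$. The non-orthogonal pairs are
$(\mu_1,\mu_2),\dots,(\mu_{m-1},\mu_m)$, on which $\omega$ takes a common
value, the pair $(\mu_m,\mu_1)$, on which it takes the opposite value, and
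their reverses. It therefore suffices to prove
\begin{equation}\label{plane}
X_{\mu_1}X_{\mu_2}+\dots+X_{\mu_{m-1}}X_{\mu_m}=X_{\mu_m}X_{\mu_1}
\end{equation}
and its reverse. The reverse follows by the anti-automorphism
$h(y)\sigma\mapsto\sigma^{-1}h(-y)$, which fixes each $X_\alpha$.

All terms of (\ref{plane}) are functions times the same rotation. For $A_2$,
with $t=\mu\cdot y$ and $t'=\nu\cdot y$, the equation is
\[
f(t)f(t')+f(t+t')f(-t)=f(t')f(t+t').
\]
After clearing denominators it reads $(1-pw)-p(1-w)=1-p$, where
$p=e^{2\gamma t}$ and $w=e^{2\gamma t'}$. For $B_2$, with $t=y_i$ and
$t'=y_j$, the equation is
\[
g(t)f(t'-t)+g(-t)f(t+t')=g(t')\big(f(t+t')-f(t-t')\big),
\]
and both sides equal $\beta p\,(b+cw)/\big((p-w)(1-pw)\big)$.
\end{pf}

\subsection{Symmetry and integrability}

Let $\fL_\Lambda$ be the image of $\Lambda$ in the space of wave functions,
and put $\cI_k=\sum_id_i^{2k}$ and $\overline P_{ij}=Q_iQ_jP_{ij}$. The
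following is \cite[Theorem 3.2]{CC}.

\begin{theorem}\label{effective}
Let $\beta=\tau'\lambda$, $b=-2\tau''b'$ and $c=-2\tau''c'$. The operators
$\cI_1,\dots,\cI_N$ preserve $\fL_\Lambda$. On this space they are
algebraically independent, and they commute with one another and with the
realization $\cS(u)\Lambda$ of $\cB(n)$. The first of them acts as
\begin{align}
\cH_\Lambda={}&\sum_i\partial_i^2
+\sum_{i<j}\left(
\frac{\gamma\lambda\big(P_{ij}-\frac{\lambda}{2\gamma}\big)}
{\sinh^2\gamma(y_i-y_j)}
+\frac{\gamma\lambda\big(\overline P_{ij}-\frac{\lambda}{2\gamma}\big)}
{\sinh^2\gamma(y_i+y_j)}\right)\nonumber\\
&+\sum_i\left(
-\frac{\gamma(b'+c')\big(Q_i+\frac{b'+c'}{2\gamma}\big)}{2\sinh^2\gamma y_i}
+\frac{\gamma(b'-c')\big(Q_i+\frac{b'-c'}{2\gamma}\big)}{2\cosh^2\gamma y_i}
\right).\label{H}
\end{align}
Thus $\cH_\Lambda$ is integrable and has the reflection algebra as a
symmetry algebra.
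\end{theorem}
\begin{pf}
The scalar polynomial $\sum_{i=1}^Nx_i^{2k}$ commutes with $r_1,\dots,r_N$,
so $\cI_k$ preserves $\fL_\Lambda$ by lemma \ref{key}. It commutes with the
$d_i$ and with all spin matrices, hence with every $\cI_l$ and with $\cS(u)$.
The entries of $\cS(u)$ preserve $\fL_\Lambda$ by theorem \ref{main}.

On $\fL_\Lambda$, the reflections in $e_i-e_j$, $e_i+e_j$ and $e_i$ act as
$\tau'P_{ij}$, $\tau'\overline P_{ij}$ and $\tau''Q_i$. Formula (\ref{H}) is
then (\ref{laplace}) with
\begin{gather*}
f'(t)=\frac{\beta\gamma}{2\sinh^2\gamma t},\qquad
g'(t)=\frac{\gamma(b+c)}{4\sinh^2\gamma t}
-\frac{\gamma(b-c)}{4\cosh^2\gamma t},\\
f(t)f(-t)=-\frac{\beta^2}{4\sinh^2\gamma t},\qquad
g(t)g(-t)=-\frac{(b+c)^2}{16\sinh^2\gamma t}
+\frac{(b-c)^2}{16\cosh^2\gamma t}.
\end{gather*}

Finally, the first $N$ even power sums are algebraically independent. A
nonzero polynomial in $\cI_1,\dots,\cI_N$ is therefore $h(d_1,\dots,d_N)$ for
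a nonzero polynomial $h$. Move the reflections to the right and replace them
by spin matrices. On $\fL_\Lambda$ we obtain a matrix differential operator
whose principal part is the top-degree part of
$h(\partial_1,\dots,\partial_N)$. Near a point with trivial stabilizer, any
function agrees with an element of $\fL_\Lambda$, by cutting off and
averaging. So this operator is not zero on $\fL_\Lambda$.
\end{pf}

\noindent\textit{Remark:} In \cite{CC} the Hamiltonian is found, by means of
(\ref{sdet}) and \cite{MR}, in the coefficient of $u^{-3}$ of the Sklyanin
determinant, where it occurs with a factor $2(n-1)\lambda$. The proof above
does not use this, and so it also covers the case $(n-1)\lambda=0$.

\section{Hamiltonians with $Y(n)$ symmetry}\label{hamY}

Keep only the roots $e_i-e_j$ in (\ref{dunkl}). Lemma \ref{rep} remains true
for $j<N$, with only planes of type $A_2$ to consider. We recover the result
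of \cite{BGHP} in the form of \cite[Theorem 4.2]{CC}.

\begin{theorem}
Let $\beta=\tau'\lambda$. On the image of $\Lambda^{(1)}$, the operators
$\sum_id_i^k$, $1\le k\le N$, are algebraically independent, and they commute
with one another and with the realization $\cT(u)\Lambda^{(1)}$ of $Y(n)$.
For $k=2$ we get the Hamiltonian
\begin{equation}
\sum_i\partial_i^2+\sum_{i<j}
\frac{\gamma\lambda\big(P_{ij}-\frac{\lambda}{2\gamma}\big)}
{\sinh^2\gamma(y_i-y_j)}.
\end{equation}
\end{theorem}
\begin{pf}
The power sums $\sum_{i=1}^Nx_i^k$ commute with $r_1,\dots,r_{N-1}$. Repeat
the proof of theorem \ref{effective}, using theorem \ref{mainY} in place of
theorem \ref{main}.
\end{pf}

\section*{Conclusion and outlooks}

The main theorem of \cite{CC} holds because the sign change of $u$ commutes
with the signed permutations of the other variables. The constraints
$\beta=\tau'\lambda$ and $b=-2\tau''b'$ have a simple meaning: they make the
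constants in the position rule (\ref{position}) and in the spin rule
(\ref{spin}) equal. The trigonometric and hyperbolic $B_N$ Sutherland models
are special cases of (\ref{H}). The delta interactions of \cite{CC} arise in
a singular limit, which we have not discussed.

The spin operators entered only through the relations of the signed
permutation group. It would be natural to try the same argument for the
superalgebras of \cite{Lu} and, with a braid group in place of $W$, for the
quantum loop algebras of \cite{CGM}.

\end{document}
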